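\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Convergence, Stability and Offset Decay\\ of Normal Meshes on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal mesh describes a surface by a coarse triangulation and one number per refined vertex: the normal offset from the position that a subdivision scheme predicts.
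The theory of this nonlinear transform is well developed for curves.
For surfaces it has covered midpoint prediction on graphs, and the Butterfly and Loop predictors have remained open.
We settle these cases for closed surfaces of any topology, extraordinary vertices included.
Starting from a fine nondegenerate mesh, the transform is defined at all levels, converges to a bi-Lipschitz parametrization, and has a Lipschitz stable reconstruction.
The surface need only satisfy a square-Dini flatness condition, whose exponent is sharp.
On smooth surfaces, and away from extraordinary vertices, the parametrization has the H\"older exponent of the predictor.
Furthermore, we show that subtracting a local polynomial prediction from the offsets preserves stability and gives decay $\OO(h^r)$ in the local mesh size $h$, at every vertex of a $C^r$ surface and for every $r>1$.
\end{abstract}

\section{Introduction}
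Triangle meshes are the standard way to store a surface.
They spend three coordinates on each vertex, although two of these merely locate the vertex within the surface.
The normal meshes of Guskov, Vidim\v{c}e, Sweldens and Schr\"oder \cite{GVSS} remove this waste.
A subdivision scheme predicts a finer mesh, each predicted point is moved along an estimated normal until it meets the surface, and only the distance travelled is stored.
The idea has been used successfully for compression \cite{KG}.
However, the normals depend on all earlier offsets, so the transform is nonlinear and wavelet theory does not apply to it.

For planar curves, Daubechies, Runborg and Sweldens \cite{DRS} proved convergence, regularity, offset decay and stability with interpolatory predictors.
Harizanov, Oswald and Shingel \cite{HOS} extended the analysis of the decomposition to approximating predictors.
Harizanov \cite{Har} later improved the regularity for B-spline predictors, and obtained offsets of order four by combining two subdivision schemes.
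These works follow the ordered sequence of parameter values along the curve.

Much less is known about surfaces, for which normal meshes were invented.
The closest work is that of Oswald \cite{Osw}, who proved well-posedness, convergence and offset decay for midpoint prediction on $C^{1,\alpha}$ graphs, starting from a fine quasi-regular mesh.
For the Butterfly and Loop schemes he gave numerical evidence, and he proposed a modified prediction with faster decay.
To our knowledge, no proof for these schemes has appeared since.
There are three difficulties.
The vertices have no order, so triangles may degenerate or fold.
A closed surface has no global parameter plane.
Finally, near extraordinary vertices the mesh size is not uniform and the standard schemes have low accuracy.

In this paper we give the theory for closed surfaces and a general class of predictors, which contains the midpoint, Butterfly and Loop schemes.
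Theorem \ref{thm:conv} gives well-posedness and convergence under a sharp flatness condition, Theorem \ref{thm:smooth} gives regularity and offset decay, and Theorem \ref{thm:stab} gives stability.
We also go past the order of accuracy of the predictor.
After a correction computed from coarser levels, the stored numbers decay at the full rate allowed by the smoothness of the surface, even at extraordinary vertices, and the reconstruction remains stable.

The convergence proof follows one point through all scales, and re-aligns the coordinate plane at each of them.
In these moving coordinates the transform is linear subdivision, up to an error that is \emph{quadratic} in the flatness.
This cancellation, and the square-summability condition it leads to, come from the Reifenberg constructions of Toro \cite{Toro} and David and Toro \cite{DT}.
The bootstrap in our regularity proof adapts those of \cite{DRS,HOS}, and the use of a separate rule to predict the offset is due to \cite{Osw,Har}.
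Our rule is polynomial regression over an estimated tangent plane, as used for surface and manifold estimation in \cite{Lev,SL,AS}.
To make it stable, we fit the polynomial to an \emph{older} level and use only its nonlinear part.

Section \ref{sec:setting} describes the setting and the two steps of the algorithm.
The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}, with supporting lemmas in the appendices.
Section \ref{sec:app} applies them to compression.

\section{Problem Setting and Algorithm Description}\label{sec:setting}
Let $\MM\subset\RR^3$ be a closed connected topological surface, so that its complement has an inside and an outside.
We measure its regularity as follows.

\begin{definition}[Flatness]
Let $p\in\MM$ and $\rho>0$.
A number $\theta\ge0$ and a unit vector $\nu$ form a \emph{flatness pair} at $(p,\rho)$ if the points $y$ of the open ball $B(p,\rho)$ lie outside $\MM$ when $\nu\cdot(y-p)>\theta\rho$, and inside when $\nu\cdot(y-p)<-\theta\rho$.
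Let $\theta(p,\rho)$ be the least such $\theta$, let $\nu(p,\rho)$ be a corresponding vector, and put
\[
\Theta(\rho)^2=\sup_{p\in\MM}\int_0^\rho\theta(p,\rho')^2\,\frac{d\rho'}{\rho'} .
\]
\end{definition}

A function is of class $C^r$ if its derivatives of order $\lceil r\rceil-1$ are H\"older continuous with exponent $r+1-\lceil r\rceil$.
If $\MM$ is of class $C^r$ with $r>1$, then $C\rho^{\min(r,2)-1}$ and the outer normal form a flatness pair, and so $\Theta(\rho)\to0$ as $\rho\to0$.

Let $K$ be a triangulation of a closed connected orientable surface, with valences at most $N_0$.
Let $\Omega$ be this surface, with the metric in which every triangle is equilateral of side one.
Splitting every triangle into four, $j$ times, gives the vertex set $V_j\subset\Omega$.
The vertices of $K$ with valence other than six are \emph{extraordinary}, and they form the set $\EE$.
For a fixed $R\geq 8$, a point $t\in\Omega$ and a function $u$ on $V_j$, put
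\[
B_j(t)=\{v\in V_j:\dist(v,t)\le R2^{-j}\},\qquad [u]_{j,t}=\diam u(B_j(t)).
\]
We write $\|\cdot\|$ for the supremum norm.

\begin{definition}[Scheme]\label{def:scheme}
A \emph{scheme} consists of linear maps $S,T_1,T_2$ from functions on $V_j$ to functions on $V_{j+1}$, for each $j\geq0$, with the following properties.
Their norms are uniformly bounded, $S1=1$ and $T_11=T_21=0$.
Their values at $v$ depend only on data within distance $R2^{-j}/4$ of $v$.
Moreover,
\begin{equation}\label{eq:lip}
[S^{l-j}u]_{l,t}\le C\,\frac{w_l(t)}{w_j(t)}\,[u]_{j,t}\quad(l\ge j),\qquad
w_j(t)=2^{-j}\big(\dist(t,a)+2^{-j}\big)^{\gamma_a-1},
\end{equation}
where $a$ is a vertex of $K$ nearest to $t$, the exponent $\gamma_a>0$ depends only on its valence, and $\gamma_a=1$ for $a\notin\EE$.
\end{definition}

Here $S$ predicts positions, and $T_1,T_2$ estimate two tangent vectors.
The weight $w_j$ is the natural mesh size of the scheme.
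Every scheme converges (Lemma \ref{lem:linear}), and $S^\infty u$ denotes the limit function.
Lemma \ref{lem:examples} verifies the definition for three \emph{standard schemes}.
For the midpoint scheme, $T_1$ is the edge being split and $T_2$ joins the two opposite vertices; at an old vertex we use any adjacent edge.
For the Loop scheme \cite{Loop} and the Butterfly scheme \cite{DLG}, in its usual modified form \cite{ZSS}, $T_1,T_2$ are the tangent masks of the limit surface.

\begin{definition}[Regular mesh]
Let $x_0:V_0\to\MM$ and $H:\Omega\to(0,\infty)$, and put
\[
h_j=Hw_j,\qquad y_j=S^jx_0,\qquad Y=S^\infty x_0 .
\]
The mesh $x_0$ is \emph{$\Lambda$-regular}, of \emph{size} $\|H\|$, if for all $j\ge 0$:
\begin{enumerate}
\item[(R1)] $[x_0]_{0,t}\le H(t)$, and $H(t)\le\Lambda H(t')$ whenever $\dist(t,t')\le R$;
\item[(R2)] $|T_1y_j\times T_2y_j|(v)\ge h_j(v)^2/\Lambda$ for $v\in V_{j+1}$;
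\item[(R3)] $|Y(t)-Y(t')|\ge h_j(t)/\Lambda$ whenever $\dist(t,t')>2^{-j-1}$.
\end{enumerate}
\end{definition}

These conditions involve only \emph{linear} subdivision.
They say that the subdivision surface with control mesh $x_0$ is embedded and nondegenerate.

\subsection{Summary of assumptions}
We assume throughout that
\begin{enumerate}
\item[(A1)] $(S,T_1,T_2)$ is a scheme;
\item[(A2)] $x_0$ is a $\Lambda$-regular mesh on $\MM$;
\item[(A3)] $\eps:=\Theta(\|H\|/\eps_0)\le\eps_0$, for a small constant $\eps_0>0$.
\end{enumerate}
Theorem \ref{thm:smooth} needs one more assumption, which involves an integer $P\ge2$ and a number $s>1$.
\begin{enumerate}
\item[(A4)] From some level on, and at distance more than $R2^{-j}$ from $\EE$, the map $S$ is a translation invariant scheme on the triangular lattice.
This lattice scheme reproduces polynomials of degree less than $P$.
If $s>P$, it also maps polynomials of degree $P$ to polynomials.
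For every noninteger $\sigma<s$, its limits are of class $C^\sigma$, and every difference $\Delta^\alpha$ of order $\alpha\le\lceil\sigma\rceil$ satisfies $\|\Delta^\alpha S^lu\|\le C2^{-l\min(\alpha,\sigma)}\|u\|$.
\end{enumerate}
It holds with $(P,s)=(4,2)$ for Butterfly and $(P,s)=(2,3)$ for Loop.

Constants, including $\eps_0$, depend only on the scheme, $N_0$, $\Lambda$ and the degree $k$ below.
Constants in estimates that involve the smoothness $r$ may also depend on $\MM$, $x_0$ and the exponents.
No constant depends on the level or on the vertex.

\subsection{Algorithm Description}
\subsubsection{Step 1 - The normal mesh}
Given $x_j$ and $v\in V_{j+1}$, let $n_{j+1}(v)$ be the unit vector in the direction of $(T_1x_j\times T_2x_j)(v)$.
The \emph{offset} $d_{j+1}(v)$ is a real number of least modulus for which
\begin{equation}\label{eq:step1}
x_{j+1}(v)=Sx_j(v)+d_{j+1}(v)\,n_{j+1}(v)\in\MM .
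\end{equation}
This is the classical normal transform.
It is not clear in advance that the normals or the offsets exist.

\subsubsection{Step 2 - Predicting the offset}
Fix integers $k\ge2$, $m$ and $L$, and a number $\beta\in(0,1]$.
For $j<m+L$ put $\hat d_{j+1}=0$.
For $j\ge m+L$ and $v\in V_{j+1}$, proceed as follows.
\begin{enumerate}
\item Put $i=j-L$, choose $a\in V_i$ nearest to $v$, and let $W=\{v'\in V_i:\dist(v',a)\le2^{m-i}\}$.
\item Use orthonormal coordinates $y=(y',y_3)$ with origin $x_i(a)$ and vertical axis $n_{i+1}(a)$.
Let $\varphi$ be the polynomial of degree less than $k$ that minimizes the sum of $(y_3-\varphi(y'))^2$ over the points $y=x_i(v')$, $v'\in W$.
Put $G(y)=y_3-\varphi(y')$.
\item Let $\hat d_{j+1}(v)$ be the solution $\tau$ of
\begin{equation}\label{eq:step2}
G\big(Sx_j(v)+\tau\,n_{j+1}(v)\big)=S(G\circ x_j)(v),\qquad|\tau|\le\beta\,[x_j]_{j,v}.
\end{equation}
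If a normal, the polynomial or the solution is undefined or not unique, put $\hat d_{j+1}(v)=0$.
\end{enumerate}
The stored coefficient is $c_{j+1}=d_{j+1}-\hat d_{j+1}$.
The right side of \eqref{eq:step2} makes the prediction vanish when $G$ is affine.

\subsubsection{Reconstruction}
Given arbitrary $\tilde x_0:V_0\to\RR^3$ and $\tilde c_j:V_j\to\RR$, put
\begin{equation}\label{eq:decode}
\tilde x_{j+1}=S\tilde x_j+\big(\tilde c_{j+1}+\hat d_{j+1}(\tilde x)\big)\,\tilde n_{j+1}.
\end{equation}
Here the normal and the prediction are computed from the meshes already reconstructed, and $\tilde n_{j+1}(v)=0$ if the cross product vanishes.
The classical transform is the case $\hat d\equiv0$.

\subsection{Practical Considerations}
Step 2 changes the stored numbers but not the meshes $x_j$.
One fit serves all vertices with the same $a$, and the reconstruction never uses $\MM$.
For an interpolatory scheme, both $d_{j+1}$ and $\hat d_{j+1}$ vanish on $V_j$.
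In that case exactly one number is stored for each vertex outside $V_0$.

\section{Main Results}\label{sec:main}
For smooth surfaces and standard schemes our results combine into one statement.

\begin{theorem}\label{thm:main}
Fix a standard scheme, $N_0$, $\Lambda$ and $k\geq2$.
The parameters of Step 2 can be chosen so that the following holds.
Let $\MM$ be of class $C^r$ with $1<r\le k$, and let $x_0$ be a $\Lambda$-regular mesh of sufficiently small size.
Then the meshes $x_j$ exist and converge to a homeomorphism $F:\Omega\to\MM$, the map $F\circ Y^{-1}$ is bi-Lipschitz, and
\[
|c_{j+1}(v)|\le C\,h_j(v)^r\qquad\text{for all $j\geq0$ and all $v\in V_{j+1}$.}
\]
For arbitrary data, the reconstruction \eqref{eq:decode} satisfies
\begin{equation}\label{eq:stab}
\sup_j\|\tilde x_j-x_j\|\le C\Big(\|\tilde x_0-x_0\|+\sum_{j\ge1}\|\tilde c_j-c_j\|\Big).
\end{equation}
\end{theorem}

Since $\Theta(\rho)\to0$, assumption (A3) holds for meshes of small size.
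Thus Theorem \ref{thm:main} follows from Lemma \ref{lem:examples} and Theorems \ref{thm:conv} and \ref{thm:stab}.
The next two theorems concern the classical transform, and the first does not require $\MM$ to be differentiable.

\begin{theorem}\label{thm:conv}
Assume (A1)--(A3).
Then Step 1 is defined at all levels.
There is a homeomorphism $F:\Omega\to\MM$ such that $|x_j(v)-F(t)|\le Ch_j(t)$ for $v\in B_j(t)$, and
\begin{equation}\label{eq:bilip}
1-C\eps\le\frac{|F(t)-F(t')|}{|Y(t)-Y(t')|}\le1+C\eps\qquad(t\ne t').
\end{equation}
Furthermore, $|d_{j+1}(v)|\le Ch_j(v)\,\theta\big(F(v),Ch_j(v)\big)$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Assume (A1)--(A4), and let $\MM$ be of class $C^r$ with $r>1$.
Put $r'=\min(r,2)$, $\delta(t)=\min(1,\dist(t,\EE))$ and $N_j(t)=1+2^j\delta(t)$.
If $r'\le\mu\le\min(r,P)$ and $\mu<s+1$, then
\begin{equation}\label{eq:decay}
|d_{j+1}(v)|\le C\,h_j(v)^{r'}N_j(v)^{r'-\mu}.
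\end{equation}
On $\Omega\setminus\EE$, the map $F$ is locally of class $C^\sigma$ for every $\sigma<\min(r,s,P+1)$.
\end{theorem}

For example, take $r\ge3$ and stay away from $\EE$.
The Butterfly offsets are then $\OO(2^{-j\mu})$ for all $\mu<3$, and $F\in C^\sigma$ for all $\sigma<2$.
The Loop offsets are $\OO(4^{-j})$, and $F\in C^\sigma$ for all $\sigma<3$.
In both cases $F$ has the H\"older exponent of the linear scheme.

\begin{theorem}\label{thm:stab}
Assume (A1)--(A3).
\begin{enumerate}
\item The classical transform satisfies \eqref{eq:stab}, with $c_j=d_j$.
\item For every $k\geq2$ there are $m,L,\beta$ such that the transform with Step 2 satisfies \eqref{eq:stab}.
If $\MM$ is of class $C^r$ with $1<r\le k$, then also $|c_{j+1}(v)|\le Ch_j(v)^r$ at all vertices.
\end{enumerate}
In both cases, if the right side of \eqref{eq:stab} is finite, the meshes $\tilde x_j$ converge uniformly to a continuous map $\tilde F$, and $\|\tilde F-F\|$ obeys the same bound.
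\end{theorem}

The perturbation in \eqref{eq:stab} need not be small, and the perturbed meshes may degenerate.
We end with two statements on the assumptions, which are proved in Appendix \ref{app:step1}.

\begin{proposition}\label{prop:exist}
For each standard scheme and each continuously differentiable $\MM$, there are $N_0$ and $\Lambda$ such that $\MM$ has $\Lambda$-regular meshes of arbitrarily small size.
A given point of $\MM$ can be taken as a vertex.
\end{proposition}

\begin{proposition}\label{prop:sharp}
There is a continuously differentiable $\MM$ with $\sup_p\theta(p,\rho)=\OO(|\ln\rho|^{-1/2})$ as $\rho\to0$, and a point $p_0\in\MM$, with the following property.
If Step 1 with the midpoint scheme is defined at all levels and $x_0(a)=p_0$, then $2^j[x_j]_{j,a}$ is unbounded.
Hence Theorem \ref{thm:conv} fails if the exponent $2$ in the definition of $\Theta$ is replaced by any larger one.
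\end{proposition}

\section{Proofs}\label{sec:proofs}
We use the elementary facts of Appendix \ref{app:prelim} freely.
In particular, $h_j(t)\asymp h_j(t')$ for $\dist(t,t')\le R2^{-j}$, and $h_{j+1}\asymp h_j$ with $h_{j+1}\le qh_j$ for a constant $q<1$.
The values of $Su$ on $B_{j+1}(t)$ are determined by those of $u$ on $B_j(t)$.
Hence \eqref{eq:lip} applies to functions defined only on $B_j(t)$.
It also applies to vector-valued functions.

\subsection{Proof of Theorem \ref{thm:conv}}
By \eqref{eq:lip} and (R1), there is $A\geq1$ with $[y_j]_{j,t}\le Ah_j(t)$.
Call a mesh $x_j:V_j\to\MM$ \emph{good} if, for all $t\in\Omega$ and $v\in V_{j+1}$,
\begin{equation}\label{eq:good}
[x_j]_{j,t}\le2Ah_j(t),\qquad|T_1x_j\times T_2x_j|(v)\ge h_j(v)^2/(2\Lambda).
\end{equation}
The following lemma controls one refinement. Its proof is in Appendix \ref{app:step1}.

\begin{lemma}\label{lem:one}
There is $\kappa_0$, and for each $\kappa\ge\kappa_0$ a constant $C_\kappa$, with the following property.
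Let $x_j$ be good, let $\rho=\kappa h_j(t)$, and let $p\in\MM$ satisfy $x_j(B_j(t))\subset B(p,\rho/2)$.
Let $(\theta,\nu)$ be a flatness pair at $(p,\rho)$ with $C_\kappa\theta\le1$.
Then for every $v\in B_{j+1}(t)$ the offset exists, and
\[
|\nu\times n_{j+1}(v)|\le C_\kappa\theta,\qquad|d_{j+1}(v)|\le C_\kappa\theta\,h_j(t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The mesh $x_0$ is good.
Suppose that $x_0,\dots,x_J$ are defined and good.
The first three arguments show that $x_{J+1}$ is defined and good, with constants that do not depend on $J$.
The fourth passes to the limit.

\medskip\noindent\textbf{Arg.~1: Planes at all scales.}
Apply Lemma \ref{lem:one} with $\kappa=\max(\kappa_0,5A)$ and $p\in x_j(B_j(t))$.
For small $\eps_0$, it shows that $x_{J+1}$ exists and that $|d_{j+1}|\le h_j(t)$ on $B_{j+1}(t)$ for $j\le J$.
Thus
\begin{equation}\label{eq:drift}
|x_{j+1}(v)-x_j(v')|\le Ch_j(t)\qquad(v\in B_{j+1}(t),\ v'\in B_j(t)).
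\end{equation}
Now fix $t$ and a point $p\in x_{J+1}(B_{J+1}(t))$.
Summing \eqref{eq:drift} gives a constant $\kappa\geq\kappa_0$ such that, with $\rho_j=\kappa h_j(t)$,
\[
x_j(B_j(t))\subset B(p,\rho_j/2)\qquad(0\le j\le J+1).
\]
Put $\theta_j=\theta(p,\rho_j)$ and $\nu_j=\nu(p,\rho_j)$.
Lemmas \ref{lem:flat} and \ref{lem:one} give, for $j\le J$ and $v\in B_{j+1}(t)$,
\begin{equation}\label{eq:planes}
\sum_l\theta_l^2\le C\eps^2,\qquad
|\nu_j-\nu_{j+1}|+|\nu_j\times n_{j+1}(v)|+\frac{|d_{j+1}(v)|}{h_j(t)}\le C\theta_j .
\end{equation}

\medskip\noindent\textbf{Arg.~2: In moving coordinates the error is quadratic.}
Let $\Pi_j$ be the orthogonal projection onto $\nu_j^\perp$.
Let $U_j$ be the smallest rotation taking $\nu_{j+1}$ to $\nu_j$; its angle is $\phi\le C\theta_j$.
If $\phi\ne0$, let $e\perp\nu_j$ be a unit vector in the plane of rotation.
Then
\[
U_j\Pi_{j+1}z-\Pi_jz=\big((\cos\phi-1)\,e\cdot z\pm\sin\phi\;\nu_j\cdot z\big)e .
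\]
So in all cases
\begin{equation}\label{eq:tilt}
|U_j\Pi_{j+1}z-\Pi_jz|\le C\theta_j^2|z|+C\theta_j|\nu_j\cdot z| .
\end{equation}
Put $I_j=U_0\cdots U_{j-1}\Pi_j$, and $u_j=I_j(x_j-p)$ on $B_j(t)$.
By \eqref{eq:step1},
\[
u_{j+1}-Su_j=(I_{j+1}-I_j)(x_{j+1}-p)+d_{j+1}I_jn_{j+1}\qquad\text{on }B_{j+1}(t).
\]
The points $x_{j+1}(v)$ lie in $\MM\cap B(p,\rho_j)$, so $|\nu_j\cdot(x_{j+1}(v)-p)|\le\theta_j\rho_j$.
By \eqref{eq:tilt}, the first term is $\OO(\theta_j^2h_j(t))$.
The second has length $|d_{j+1}|\,|\nu_j\times n_{j+1}|$, which is also $\OO(\theta_j^2h_j(t))$.
We propagate each of these errors with \eqref{eq:lip} and obtain, for $l=J+1$,
\begin{equation}\label{eq:duhamel}
[u_l-S^lu_0]_{l,t}\le C\sum_{j<l}\frac{h_l(t)}{h_{j+1}(t)}\,\theta_j^2h_j(t)\le C\eps^2h_l(t).
\end{equation}

\medskip\noindent\textbf{Arg.~3: The next mesh is good.}
Put $U=U_0\cdots U_{l-1}$.
On $B_l(t)$ we have $|U(x_l-p)-u_l|\le\theta_l\rho_l$.
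Also
\[
y_l-p-S^lu_0=S^l\big((\mathrm{id}-\Pi_0)(x_0-p)\big),
\]
and by \eqref{eq:lip} this function has diameter at most $C\theta_0h_l(t)$ on $B_l(t)$.
Together with \eqref{eq:duhamel}, these give
\begin{equation}\label{eq:key}
[Ux_l-y_l]_{l,t}\le C\eps\,h_l(t).
\end{equation}
That is, $x_l$ is locally a rigid copy of the linearly subdivided mesh, up to a relative error $C\eps$.
The first bound in \eqref{eq:good} follows when $C\eps\le A$.
For the second, take $t=v$.
Then $UT_ix_l(v)=T_iy_l(v)+\OO(\eps h_l(v))$ and $|T_iy_l(v)|\le Ch_l(v)$, so (R2) gives the claim for small $\eps_0$.
This completes the induction.

\medskip\noindent\textbf{Arg.~4: The limit.}
By \eqref{eq:drift}, the sets $x_j(B_j(t))$ converge to a point $F(t)\in\MM$ at rate $Ch_j(t)$.
The bounds \eqref{eq:planes} hold for all $j$ with $p=F(t)$, for the same reason as before.
Taking $t=v$ gives the estimate on the offsets.
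By \eqref{eq:step1} and Lemma \ref{lem:linear},
\begin{equation}\label{eq:series}
F=S^\infty x_l+\sum_{j>l}S^\infty(d_jn_j),\qquad|F-S^\infty x_l|(t)\le C\eps\,h_l(t).
\end{equation}
In particular $F$ is continuous.

Suppose that $2^{-l-1}<\dist(t,t')\le2^{-l}$ with $l\ge0$.
Apply Lemma \ref{lem:linear} to $Ux_l-y_l$, and use \eqref{eq:key} and \eqref{eq:series}.
This gives
\[
\big|U(F(t)-F(t'))-(Y(t)-Y(t'))\big|\le C\eps h_l(t)\le C\Lambda\eps\,|Y(t)-Y(t')|,
\]
where the last step is (R3).
If $\dist(t,t')>1$, the same bound holds with $U=\mathrm{id}$, by \eqref{eq:series} and (R3) at level $0$ for both points.
This proves \eqref{eq:bilip}, and so $F$ is injective.
Its image is compact, and it is open in $\MM$ by invariance of domain.
Since $\MM$ is connected, $F$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
\begin{proof}
Theorem \ref{thm:conv} gives \eqref{eq:decay} for $\mu=r'$.
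We first improve the exponent when $r>2$, and then deduce the regularity of $F$.

\medskip\noindent\textbf{Arg.~1: Decay gives polynomial approximation.}
Let $r>2$, and suppose that \eqref{eq:decay} holds for some $\mu\in[2,P]$.
Choose a noninteger $\sigma$ with $1<\sigma<\min(s,\mu)$.
Fix $t\notin\EE$.
Let $i$ be the least level with $i\geq j_*$ and $2^i\delta(t)\ge8R$, where $j_*$ is a large constant.
The ball of radius $2R2^{-i}$ about $t$ is flat, and we use the coordinate $z=2^i(v-t)$ on it.
Put $\ell=h_i(t)$.
For $l\geq i$ we have $h_l\asymp\ell\,2^{i-l}$ and $N_l\asymp2^{l-i}$ on $B_l(t)$.

Fix $j\ge i$, and put $\eta=2^{i-j}$ and $p=F(t)$.
On $B_j(t)$,
\[
x_j-p=S^{j-i}(x_i-p)+\sum_{l=i+1}^jS^{j-l}(d_ln_l).
\]
The input at level $l$ is $\OO(\ell\,2^{-(l-i)\mu})$ on $B_l(t)$.
Extend each input by zero from $B_l(t)$ to the whole lattice; this does not change the sum on $B_j(t)$.
By (A4) and $\sigma<\mu$, the differences of order $\alpha\le\lceil\sigma\rceil$ of the sum are $\OO(\ell\eta^{\min(\alpha,\sigma)})$.

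Near $p$, write $\MM$ as the graph of a function $f$ over its tangent plane, with unit normal $\nu$.
Then $f(0)=0$, $\nabla f(0)=0$, and the $C^r$ norm of $f$ is bounded independently of $p$.
Let $u$ be the tangential part of $x_j-p$.
Newton's interpolation formula gives a polynomial $\varphi(z)$ of degree $\lfloor\sigma\rfloor<P$, with coefficients $\OO(\ell)$, such that
\[
u=\varphi+\OO(\ell\eta^\sigma)\quad\text{on }B_j(t),\qquad|\varphi|\le C\ell\eta\quad\text{for }|z|\le R\eta .
\]

\medskip\noindent\textbf{Arg.~2: Polynomial approximation gives better decay.}
On $B_{j+1}(t)$ consider the vertical residual $\varrho=f(Su)-S(f\circ u)$.
We have $S\varphi=\varphi$, and $|\nabla f|\le C\ell\eta$ at all the points involved.
Therefore
\begin{equation}\label{eq:resid}
\varrho=f\circ\varphi-S(f\circ\varphi)+\OO(\ell^2\eta^{\sigma+1}).
\end{equation}
By the chain rule and $\nabla f(0)=0$, the function $f\circ\varphi$ has $C^r$ norm $\OO(\ell^2)$ on $|z|\le R\eta$.
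Taylor's formula and polynomial reproduction give $\varrho=\OO(\ell^2\eta^{\mu'})$, where $\mu'=\min(r,P,\sigma+1)$.

Write $h=h_j(t)$, $d=d_{j+1}$ and $n=n_{j+1}$.
Lemma \ref{lem:one}, applied with the true normal, gives $|\nu\times n|\le Ch$.
Thus \eqref{eq:step1} reads $d\,\nu\cdot n=\varrho+\OO(h^2|d|)$.
For large $j_*$ it follows that
\begin{equation}\label{eq:dn}
d\,n=\varrho\,\nu+\OO(h|\varrho|).
\end{equation}
Taking $t=v$, we obtain \eqref{eq:decay} with $\mu'$ in place of $\mu$.
The cases $j<i$ and $v\in\EE$ need no new argument, because $N_j(v)$ is then bounded.
Finitely many repetitions reach every $\mu$ in the statement.

\medskip\noindent\textbf{Arg.~3: Regularity.}
Work on a compact subset of $\Omega\setminus\EE$, and suppose that $[d_jn_j]_{j,t}\le C2^{-j\mu}$ there.
Subtract a local constant from $d_jn_j$ and use (A4).
For noninteger $\sigma$ with $1<\sigma<s$, the gradient of $S^\infty(d_jn_j)$ then has $C^{\sigma-1}$ norm $\OO(2^{j(\sigma-\mu)})$.
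By \eqref{eq:series}, $F\in C^\sigma$ for all $\sigma<\min(s,\mu)$.
With \eqref{eq:decay}, this proves the theorem when $\min(r,s)\le P$.

Now let $\min(r,s)>P$.
For a polynomial $Q$ of degree $P$, the polynomial $Q-SQ$ is invariant under lattice translations, since differences of $Q$ are reproduced.
Hence it is constant.
Use \eqref{eq:resid} with $\mu=P$ and $\sigma$ close to $P$, and expand $f\circ\varphi$ to degree $P$.
For any $\mu''<\min(r,P+1)$, we find that $\varrho$ is constant on $B_{j+1}(t)$ up to $\OO(2^{-j\mu''})$.
Since $h|\varrho|=\OO(2^{-j(P+1)})$, the same holds for $dn$ by \eqref{eq:dn}.
The preceding paragraph now applies with $\mu''$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
Put $e_j=\tilde x_j-x_j$.
The key fact is that the prediction is only weakly sensitive to $e_j$.
The proof of the next lemma is in Appendix \ref{app:step2}.

\begin{lemma}\label{lem:pred}
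Given $k$, there are $m$ and $C$ with the following property.
Let $\beta\in(0,1]$, let $L$ be large depending on $\beta$, and let $\eps_0$ be small depending on $L$.
With $i,W$ as in Step 2, put $Z=\diam\big(e_i(W)\cup e_j(B_j(v))\big)$.
Then for arbitrary $\tilde x_i,\tilde x_j$,
\begin{equation}\label{eq:pred}
|\hat d_{j+1}(\tilde x)-\hat d_{j+1}(x)|(v)\le C(\beta+q^L)[e_j]_{j,v}+Cq^LZ .
\end{equation}
If $\MM$ is of class $C^r$ with $1<r\le k$, then also $c_{j+1}(v)=\OO(h_j(v)^r)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Put $g_0=e_0$, $g_{j+1}=e_{j+1}-Se_j$ and $E_j=\sup_t[e_j]_{j,t}$.
Also put $\Sigma_J=\sum_{j\le J}\|g_j\|$, which is finite.
Since $e_l=\sum_{j\le l}S^{l-j}g_j$, \eqref{eq:lip} and Lemma \ref{lem:linear} give
\begin{equation}\label{eq:sums}
E_l\le C\sum_{j\le l}q^{l-j}\|g_j\|,\qquad\sum_{l\le J}E_l\le C\Sigma_J,\qquad\|e_J\|\le C\Sigma_J .
\end{equation}
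Subtracting \eqref{eq:step1} from \eqref{eq:decode},
\[
g_{j+1}=\big(\tilde c_{j+1}-c_{j+1}+\hat d_{j+1}(\tilde x)-\hat d_{j+1}(x)\big)\tilde n_{j+1}+d_{j+1}(\tilde n_{j+1}-n_{j+1}).
\]
We have $|\tilde n_{j+1}-n_{j+1}|(v)\le C[e_j]_{j,v}/h_j(v)$.
This follows from \eqref{eq:good} if $[e_j]_{j,v}\le h_j(v)$, and it is trivial otherwise.
Since $|d_{j+1}(v)|\le C\eps h_j(v)$, the last term of $g_{j+1}$ is at most $C\eps E_j$.

For the prediction we use \eqref{eq:pred}.
The set $W$ is covered by a chain of $\OO(2^m)$ overlapping sets $B_i(t)$, and $a\in B_i(v)$.
Passing from $B_l(v)$ to $B_{l+1}(v)$ changes the error by at most $CE_l+\|g_{l+1}\|$.
Hence
\[
Z\le C\sum_{l=j-L}^j(E_l+\|g_l\|).
\]
Sum the resulting bounds for $\|g_{j+1}\|$ over $j<J$, and use \eqref{eq:sums}.
With a constant independent of $\beta$ and $L$,
\[
\Sigma_J\le\|e_0\|+\sum_{j\geq1}\|\tilde c_j-c_j\|+C\big(\eps+\beta+(L+1)q^L\big)\Sigma_J .
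\]
Choose $\beta$, then $L$, and then $\eps_0$, so that the last coefficient is at most $1/2$.
For the classical transform only the term $C\eps$ is present.
This bounds $\Sigma_J$, and \eqref{eq:stab} follows from \eqref{eq:sums}.
The limit is $\tilde F=F+\sum_jS^\infty g_j$.
The decay of $c_j$ is part of Lemma \ref{lem:pred}.
\end{proof}

\section{A Possible Application}\label{sec:app}
Decay and stability together give a coding rate.
Let $\MM$ be of class $C^r$, and use the midpoint or Butterfly scheme with Step 2 and $k\ge r$.
For these schemes $h_j\asymp2^{-j}$, so $\|c_j\|\le C2^{-jr}$.

Fix $J$.
Round $x_0$ to accuracy $2^{-Jr}$, round $c_j$ to a multiple of $2^{-Jr+j-J}$ for $j\le J$, and discard the remaining coefficients.
By Theorem \ref{thm:stab}, the image of $\tilde F$ is within Hausdorff distance $C2^{-Jr}$ of $\MM$.
Each of the $\OO(4^j)$ coefficients at level $j$ needs $\OO(1+J-j)$ bits, and $x_0$ needs $\OO(J)$ bits.
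The total is $\OO(4^J)$.

Thus accuracy $\eta$ costs $\OO(\eta^{-2/r})$ bits, for every $r>1$ and every genus.
No coder can have a better exponent on bounded families of $C^r$ surfaces.
Indeed, the $\eta$-entropy of the unit ball of $C^r([0,1]^2)$ has order $\eta^{-2/r}$ \cite{KT}, and on Lipschitz graphs the Hausdorff and uniform distances are comparable.

\section{Conclusions}
Normal meshes on closed surfaces have the convergence, regularity, decay and stability properties that were known for curves.
They persist down to a square-Dini flatness condition, and a regression step lifts the limit that the predictor places on the rate of decay.

The results have some limits.
The initial mesh must be fine and regular, and we construct such meshes only on continuously differentiable surfaces.
Sharpness of the flatness exponent is proved for the midpoint scheme only.
We have not optimized the parameters of Step 2 or tested it numerically.
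Surfaces with boundaries or creases are a natural next case.

\begin{appendices}
\section{Preliminaries}\label{app:prelim}
\subsection{Mesh sizes, linear subdivision and flatness}
The ratio $w_l(t)/w_j(t)$ lies between $2^{-(l-j)}$ and $2^{-\gamma_a(l-j)}$.
This gives the constant $q<1$, and $h_{j+1}\asymp h_j$.
If $\dist(t,t')\le R2^{-j}$, then the two numbers $\dist(t,a)+2^{-j}$ and $\dist(t',a')+2^{-j}$ are comparable.
If the nearest vertices $a,a'$ differ, both numbers are comparable to one.
So $h_j(t)\asymp h_j(t')$, by (R1).

\begin{lemma}\label{lem:linear}
Let $u$ be a function on $V_j$ and let $v'\in B_j(t)$.
For $v\in B_{j+1}(t)$ we have $|T_iu(v)|\le C[u]_{j,t}$.
For $l\geq j$ and $v\in B_l(t)$ we have $|S^{l-j}u(v)-u(v')|\le C[u]_{j,t}$.
The values of $S^{l-j}u$ on $B_l(t)$ converge, uniformly in $t$, to a continuous function $S^\infty u(t)$, and
\[
|S^\infty u(t')-u(v')|\le C[u]_{j,t}\qquad\text{whenever }\dist(t,t')\le2^{-j}.
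\]
In particular $\|S^lu\|+\|S^\infty u\|\le C\|u\|$.
\end{lemma}
\begin{proof}
If $\dist(t,t')\le2^{-j}$, the stencils of the vertices of $B_{j+1}(t')$ lie in $B_j(t)$.
Since $S1=1$ and $T_i1=0$, this gives all the bounds for one step.
By \eqref{eq:lip}, the later steps contribute a geometric series.
Continuity follows by applying the last bound to $S^{l-j}u$ for large $l$.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\rho\le\rho'$, then
\[
\rho\,\theta(p,\rho)\le\rho'\theta(p,\rho'),\qquad\rho\,|\nu(p,\rho)-\nu(p,\rho')|\le4\rho'\theta(p,\rho').
\]
If $\rho_{j+1}\le q\rho_j$, then $\sum_j\theta(p,\rho_j)^2\le C\Theta(2\rho_0)^2$.
\end{lemma}
\begin{proof}
The first bound is immediate from the definition.
For the second, denote the vectors by $\nu\neq\nu'$, and let $y=p+\frac\rho2\frac{\nu-\nu'}{|\nu-\nu'|}$.
Then $\nu\cdot(y-p)=-\nu'\cdot(y-p)=\rho|\nu-\nu'|/4$.
If this number exceeded $\rho'\theta(p,\rho')$, the point $y$ would be both outside and inside $\MM$.
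Finally, the first bound gives $\theta(p,\rho_j)^2\le C\int_{\rho_j}^{2\rho_j}\theta(p,\rho)^2\,d\rho/\rho$, and these intervals have bounded overlap.
\end{proof}

\subsection{The standard schemes}
We use the following published facts.

On the lattice, the Butterfly scheme is interpolatory and reproduces cubics \cite{DLG}, and its limits have H\"older exponent $2$ \cite[Theorem 4]{GP}.
Since the refined data are samples of the limit, (A4) follows.

The Loop scheme refines the quartic three-directional box spline \cite{BHR}.
This spline is a piecewise polynomial with two continuous derivatives.
The scheme reproduces affine functions and maps quadratics to quadratics.
Differences of order $\alpha\le3$ that use each direction at most twice are refined by nonnegative masks of norm $2^{-\alpha}$, and they generate all differences of order $\alpha$.
Again (A4) follows.

At a vertex of any valence $N\ge3$, the subdivision matrix of either scheme has the simple eigenvalue $1$ and a double semisimple eigenvalue $\lambda$, and all its other eigenvalues are smaller than $\lambda$ in modulus \cite{Uml,Zor}.
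Here $\lambda=\frac12$ for Butterfly and $\lambda=\frac38+\frac14\cos\frac{2\pi}N$ for Loop.
Enlarging the neighborhood on which the matrix acts only adds the eigenvalue $0$.
The eigenvectors for $\lambda$ give planar nets $\xi_j$ on the cone with $N$ sectors, with $S\xi_j=\xi_{j+1}$ and $\xi_{j+1}(v/2)=\lambda\xi_j(v)$.
Their limit $\chi$, the characteristic map, is injective, and away from the apex it has a continuous invertible derivative \cite{Uml,Zor}.

The tangent masks are $T_iu(v)=2^{-j}\partial_iS^\infty u(v)$ for $v\notin\EE$, in flat orthonormal coordinates.
At $v\in\EE$ they are the left eigenvectors dual to $\xi_0$.
They are local, and they are bounded because only finitely many configurations occur.

\begin{lemma}\label{lem:examples}
For large $R$, the three standard schemes satisfy Definition \ref{def:scheme} with $2^{-\gamma_a}=\lambda$, where $\lambda=\frac12$ for the midpoint scheme.
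\end{lemma}
\begin{proof}
Only \eqref{eq:lip} needs proof, and it is clear for the midpoint scheme.
For the others, fix $t$ with nearest vertex $a$.
Let $j_1\le\infty$ be the first level with $2^{j_1}\dist(t,a)\ge4R$.
A bounded number of steps costs a bounded factor, so we may skip the first few levels and the step into level $j_1$.
We may also subtract a constant and truncate, so that $\|u\|\le[u]_{j,t}$.

If $j\le l<j_1$, then $B_l(t)$ lies within $5R2^{-l}$ of $a$.
The spectrum gives the factor $C\lambda^{l-j}\asymp w_l(t)/w_j(t)$.
If $j_1\le j\le l$, only lattice masks act.
Then (A4) with $\alpha=1$ gives the factor $C2^{j-l}\asymp w_l(t)/w_j(t)$.
The general case is the composition of these two.
\end{proof}

\section{Supporting lemmas for Step 1}\label{app:step1}
\subsection{Proof of Lemma \ref{lem:one}}
Write $h=h_j(t)$, $b=Sx_j(v)$, $n=n_{j+1}(v)$ and $t_i=T_ix_j(v)$.
On $B_j(t)$ we have $|\nu\cdot(x_j-p)|\le\theta\rho$.
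Hence
\[
|\nu\cdot(b-p)|+|\nu\cdot t_i|\le C\theta\rho,\qquad|t_i|\le Ch,\qquad|b-p|\le\rho/2+Ch\le3\rho/4,
\]
where the last inequality determines $\kappa_0$.
Since $\nu\times(t_1\times t_2)=(\nu\cdot t_2)t_1-(\nu\cdot t_1)t_2$, \eqref{eq:good} gives $|\nu\times n|\le C\kappa\theta$.
For large $C_\kappa$ we therefore have $|\nu\cdot n|\ge1/2$.

Take $\tau$ slightly larger than $C'\theta\rho$, with $C'$ a large constant; then $\tau<\rho/4$ if $C_\kappa$ is large.
The points $b\pm\tau n$ lie in $B(p,\rho)$, on opposite sides of the slab $|\nu\cdot(y-p)|\le\theta\rho$.
One is inside $\MM$ and the other is outside, so the segment between them meets $\MM$.
As $\MM$ is closed, the offset exists and has modulus at most $C'\theta\rho$.\qed

\subsection{Proof of Proposition \ref{prop:exist}}
We fix a triangulation and a homeomorphism $\Phi:\Omega\to\MM$.
We then construct a mesh $x$ on $V_i$ for large $i$, and use level $i$ as the new base level, with $H=Cw_i$.
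The new weights, multiplied by $H$, are comparable to $w_{i+j}$.
So it suffices to check (R1)--(R3) in the old metric, at levels $l\geq i$, with $w_l$ in place of $h_j$ and with constants independent of $i$.
All terms $o(\cdot)$ are uniform as $i\to\infty$.
Composing $\Phi$ with a diffeomorphism of $\MM$ places a vertex at any given point.

\medskip\noindent\textbf{Midpoint scheme.}
By Whitehead's theorem \cite{Whi}, we can take $\Phi$ bi-Lipschitz, and a continuously differentiable embedding on each triangle.
Put $x=\Phi|_{V_i}$.
The piecewise linear interpolant $Y$ satisfies $\operatorname{Lip}(Y-\Phi)=o(1)$, which gives (R1) and (R3).
The vector $T_1\times T_2$ is, up to sign, twice the sum of the vector areas of two adjacent triangles.
At level $l$ these have area comparable to $4^{-l}$, and their oriented normals are within $o(1)$ of a normal of $\MM$.
This gives (R2).

\medskip\noindent\textbf{Butterfly and Loop schemes.}
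Use $\chi$ as a chart within distance $1/3$ of each extraordinary vertex, and flat charts elsewhere.
This is a continuously differentiable atlas on $\Omega$.
Homeomorphic closed surfaces are diffeomorphic, so we can take $\Phi$ to be a diffeomorphism.
Put $x(v)=\Phi(\chi^{-1}(\xi_i(v)))$ if $\dist(v,\EE)\le1/4$, and $x(v)=\Phi(v)$ otherwise.
Where the two formulas meet, they agree up to $o(2^{-i})$.
Indeed $\xi_i=\chi$ for Butterfly, and for Loop $\xi_i-\chi$ is a combination of second differences.

For $t\in\Omega$, let $(\psi_l,\psi)=(\xi_l,\chi)$ if $\dist(t,\EE)\le1/4$.
Otherwise let $\psi$ be a flat coordinate and $\psi_l=\psi|_{V_l}$.
Let $A_t$ be the derivative of $\Phi$ at $t$ in the chart $\psi$; its singular values are bounded above and below.
We have $|\psi_i-\psi(t)|\le Cw_i(t)$ on $B_i(t)$, so Taylor's formula gives
\[
x=\Phi(t)+A_t(\psi_i-\psi(t))+o(w_i(t))\qquad\text{on }B_i(t).
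\]
This implies (R1).
By Lemma \ref{lem:linear} and \eqref{eq:lip}, it also implies
\begin{equation}\label{eq:init}
|Y-\Phi|(t)=o(w_i(t)),\qquad[S^{l-i}x-A_t\psi_l]_{l,t}=o(w_l(t))\quad(l\ge i).
\end{equation}

The map $\chi$ is regular and injective, and $\chi(t/2)=\lambda\chi(t)$.
Rescaling to a fixed annulus and using compactness therefore gives
\[
|\det(T_1\psi_l,T_2\psi_l)(v)|\ge w_l(v)^2/C,\qquad|\psi(t)-\psi(t')|\ge w_l(t)/C,
\]
for nearby points with $2^{-l-1}<\dist(t,t')\le2^{-l}$.
At the apex, the determinant equals $\lambda^{2l}$.
With \eqref{eq:init}, the first bound gives (R2), and the second gives (R3) for $\dist(t,t')\le2^{-i}$.
For more distant pairs, the second bound and compactness give $|\Phi(t)-\Phi(t')|\ge(w_i(t)+w_i(t'))/C$.
Then (R3) follows from the first part of \eqref{eq:init}.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Let $\MM$ be smooth except at $p_0=0$.
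Near $p_0$, let it be the graph of
\[
f(u)=|u|\,g(|u|),\qquad g(\rho)=|\ln\rho|^{-1/2}\sin\big(\tfrac\pi2\log_2\rho\big).
\]
At radius $\rho$ we have $|\nabla f|+\rho|D^2f|\le C|\ln\rho|^{-1/2}$.
So $\nabla f$ has modulus of continuity $C|\ln\rho|^{-1/2}$, which gives the bound on $\theta$.

Fix an edge of $K$ at $a$.
Let $v_j\in V_j$ be the neighbor of $a$ on this edge, and put $z_j=x_j(v_j)$.
Then $z_j\ne0$, and $z_{j+1}=z_j/2+dn$ with $n\perp z_j$.
If $\phi_j$ is the angle between $z_j$ and $z_{j+1}$, it follows that $|z_{j+1}|=|z_j|/(2\cos\phi_j)$.

Suppose that the nondecreasing sequence $2^j|z_j|$ is bounded.
Then it has a positive limit, and $\sum\phi_j^2<\infty$.
For some $\phi$, the angle of elevation of $z_j$ is therefore
\[
(j\ln2)^{-1/2}\big(\sin(\phi-j\pi/2)+o(1)\big).
\]
The angle $\phi_j$ is at least the difference of consecutive elevations.
Hence $\phi_j^2+\phi_{j+1}^2\ge(2+o(1))/(j\ln2)$, which is a contradiction.

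For any exponent larger than $2$, the modified $\Theta(\rho)$ tends to zero on this surface.
Proposition \ref{prop:exist} then supplies meshes that satisfy the modified assumptions and have $p_0$ as a vertex.\qed

\section{Supporting lemmas for Step 2}\label{app:step2}
We keep the notation $i,a,W,G$ and the coordinates $(y',y_3)$ of Step 2, for the true meshes.
Put $\rho=h_{i-m}(a)/(8\Lambda)$.
The first lemma is a norming set argument of a standard type; see \cite{Wen}.

\begin{lemma}\label{lem:norming}
There is $m$ such that, for small $\eps_0$ and every polynomial $\varphi$ of degree less than $k$,
\[
\sup_{|z|\le\rho}|\varphi(z)|\le2\max_{y\in x_i(W)}|\varphi(y')| .
\]
Moreover, the points of $x_i(W)$ satisfy $|y|\le C\rho$ and $|y_3|\le C\eps\rho$.
\end{lemma}
\begin{proof}
Until $m$ is chosen, we mark dependence on it by writing $C_m$.
Theorem \ref{thm:conv} gives $|x_i(a)-F(a)|\le Cq^m\rho$.
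With Lemma \ref{lem:linear} and \eqref{eq:series}, it also gives $x_i(W)\subset B(F(a),C_1\rho)$ for a constant $C_1\geq4$.
By \eqref{eq:planes} and Lemma \ref{lem:flat}, the vertical axis is within an angle $C_m\eps$ of $\pm\nu(F(a),C_1\rho)$.
So the points of $\MM$ in this ball have $|y_3|\le C_m\eps\rho$, and the parts of the ball above and below this slab lie on opposite sides of $\MM$.

Let $|z|\le\rho$.
For large $m$ and then small $\eps_0$, the vertical line over $z$ meets $\MM$ at a point $F(t)$ with
\[
|F(t)-F(a)|\le3\rho<h_{i-m}(a)/(2\Lambda).
\]
By \eqref{eq:bilip} and (R3), $\dist(t,a)\le2^{m-i-1}$.
A vertex $v'\in V_i$ nearest to $t$ therefore belongs to $W$, and $|x_i(v')-F(t)|\le Ch_i(t)\le Cq^m\rho$.
Thus every point of the disk is within $Cq^m\rho$ of a projected sample.

By equivalence of norms, $\sup_{|z|\le2\rho}|\nabla\varphi|\le C\rho^{-1}\sup_{|z|\le\rho}|\varphi|$.
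The claim follows once $q^m$ is small enough.
We also require $2^m\geq R$, so that $W$ contains the stencil of the normal at $a$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pred}}
Fix $m$ as in Lemma \ref{lem:norming}, so that $\rho\asymp h_i(a)$.
Write $h=h_j(v)$ and $E=[e_j]_{j,v}$; then $h\le Cq^L\rho$.
Constants in this proof do not depend on $\beta$ or $L$, except in the last paragraph.
The prediction is unchanged when both meshes are translated together.
So we may assume $e_i(a)=0$, and then all the errors involved have length at most $Z$.
Let $\eta>0$ be a small constant.

\medskip\noindent\textbf{Large errors: $Z>\eta\rho$ or $E>\eta h$.}
In this case $h\le C(E+q^LZ)$.
The constraint in \eqref{eq:step2} gives
\[
|\hat d_{j+1}(\tilde x)|(v)+|\hat d_{j+1}(x)|(v)\le\beta(4Ah+E)\le C\beta(E+q^LZ),
\]
which implies \eqref{eq:pred}.

\medskip\noindent\textbf{Small errors: $Z\le\eta\rho$ and $E\le\eta h$.}
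Consider the meshes $x+\omega e$ for $0\le\omega\le1$, and let a dot denote $\partial/\partial\omega$.
Rescale $\rho$ to one for a moment.
The function $G$ is obtained from boundedly many bounded points, by normalizing a cross product and solving the normal equations.
For the true data, the cross product is bounded below by \eqref{eq:good}, and the Gram matrix is bounded below by Lemma \ref{lem:norming}.
So, for small $\eta$, the coefficients of $G$ are smooth functions of the data in an $\eta$-neighborhood, with bounded derivatives.
For the true data, the fitted polynomial has coefficients $\OO(\eps)$.

In the original scale, and on a ball $B(x_i(a),C\rho)$ containing all the points involved, we conclude that
\[
|\nabla G-n_{i+1}(a)|\le C(\eta+\eps),\qquad
\rho|D^2G|+\rho^2|D^3G|\le C,\qquad
\rho|\nabla\dot G|+\rho^2|D^2\dot G|\le CZ .
\]
Let $b$ and $n$ be the predicted point and the normal at $v$ for the mesh $x_j+\omega e_j$.
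Let $z_{v'}=(x_j+\omega e_j)(v')-b$ for $v'\in B_j(v)$.
Then
\[
|z_{v'}|\le Ch,\qquad|\dot z_{v'}|\le CE,\qquad|\dot b|\le CZ,\qquad|\dot n|\le CE/h .
\]
Put $\Gamma=\nabla G(b)$ and $Q(z)=G(b+z)-G(b)-\Gamma\cdot z$.
For $|z|\le Ch$, Taylor's formula gives
\[
|Q|\le Ch^2/\rho,\qquad|\nabla Q|\le Ch/\rho,\qquad|\dot Q|\le Ch^2Z/\rho^2,\qquad|\dot\Gamma|\le CZ/\rho .
\]
By \eqref{eq:planes} with $t=v$, we have $|n_{j+1}(v)\times n_{i+1}(a)|\le C(L+1)\eps$.
Hence $|\Gamma\cdot n|\ge1/2$, if $\eta$ is small and $\eps_0$ is small depending on $L$.

Let $s_{v'}$ be the weights of $S$ at $v$.
Since $\sum s_{v'}=1$ and $\sum s_{v'}z_{v'}=0$, equation \eqref{eq:step2} becomes
\begin{equation}\label{eq:root}
\tau\,\Gamma\cdot n+Q(\tau n)=\sum_{v'}s_{v'}Q(z_{v'}).
\end{equation}
For large $L$, the derivative of the left side in $\tau$ has modulus at least $1/4$ on $|\tau|\le3Ah$.
This interval contains the one allowed in \eqref{eq:step2}.
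So \eqref{eq:root} has exactly one root there, and $|\tau|\le Ch^2/\rho\le Cq^Lh$.
By \eqref{eq:good}, $[x_j+\omega e_j]_{j,v}\ge h/C$ for small $\eta$.
Thus the root satisfies the constraint in \eqref{eq:step2} when $L$ is large depending on $\beta$.

Differentiating \eqref{eq:root} in $\omega$ gives
\[
|\dot\tau|\le C\Big(\frac{h^2}{\rho}\Big(\frac Z\rho+\frac Eh\Big)+\frac{h^2Z}{\rho^2}+\frac{hE}{\rho}\Big)\le C\big(q^{2L}Z+q^LE\big).
\]
Integration over $\omega$ proves \eqref{eq:pred}.

\medskip\noindent\textbf{Accuracy.}
Let $\MM$ be of class $C^r$ with $1<r\le k$, and take the true meshes.
Finitely many levels only affect the constant, so let $i$ be large.
Then $\MM\cap B(x_i(a),C\rho)$ lies on a graph over the horizontal plane, with bounded $C^r$ norm.
Its Taylor polynomial $\varphi_0$ has degree less than $k$ and error $\OO(\rho^r)$.

By the least-squares property, the fitted polynomial differs from $\varphi_0$ by $\OO(\rho^r)$ at the samples.
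By Lemma \ref{lem:norming} and equivalence of norms, the same holds on the disk of radius $C\rho$.
So $G=\OO(\rho^r)$ on $\MM\cap B(x_i(a),C\rho)$.
This set contains $x_j(B_j(v))$ and $x_{j+1}(v)$.
Hence $\tau=d_{j+1}(v)$ solves \eqref{eq:root} up to an error $\OO(\rho^r)$, and it lies in $|\tau|\le3Ah$.
The lower bound on the derivative gives $|c_{j+1}(v)|\le C\rho^r$.
Since $L$ is fixed, $\rho\le Ch$, and the proof is complete.\qed
\end{appendices}

\end{document}
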